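\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}[1]{\mathbb P^{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

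\title[Unbounded Betti numbers on 3-folds]{Unbounded Betti numbers for moduli of stable objects on 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective threefold, and fix a positive rank and a first Chern class. We prove that the Betti numbers of the Gieseker moduli spaces of $X$ are unbounded in a fixed cohomological degree, which can be chosen so that they outgrow any prescribed power of $\ch_2$. When $H^1(\cO_X)=0$, the unbounded part can be taken to consist of copies of the transcendental cohomology of any variety over $\overline\Q$. In the case of $\p3$ this happens for every Chern character with $\ch_2<0$ and $C|\ch_2|^{3/2}\le\ch_3\le\delta\ch_2^2$, including those of Hilbert schemes of curves. For coprime rank and degree the same holds for PT-stable objects, which describe Bridgeland stability at large volume along vertical lines.
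\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A principal use of Bridgeland stability is to extract geometric information about Gieseker moduli spaces. On surfaces, the topology of these spaces becomes simpler as the discriminant grows. The Betti numbers of Hilbert schemes of points stabilize \cite{Goe}, and so does the homology of instanton moduli spaces on $S^4$, as conjectured by Atiyah and Jones \cite{AJ} and proved in \cite{BHMM}. Coskun and Woolf \cite{CW} conjectured stabilization in every rank, and proved it by wall-crossing for many smooth moduli spaces on rational surfaces. On $\p2$, the cohomology of a fine moduli space is generated by tautological classes \cite{ES}.

On threefolds, Jardim, Maciocia and Martinez \cite{JMM} described the objects that are stable at large volume along vertical lines. In later work with Lo \cite{JLMM} they realized the Gieseker and PT moduli spaces in adjacent chambers. Little is known about the topology of these spaces. They can have many irreducible components \cite{Ein,EHM}, but this does not by itself produce cohomology in low degree. For instance, the Hilbert scheme of space curves is always connected \cite{Har}, and its first Chow group is very small in the cases computed by Gotzmann \cite{Got}. One can therefore ask whether, in each fixed degree, the cohomology is as tame as it is on surfaces.

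In this article we show that it is not, for every threefold and every positive rank. To measure how wild it gets we use the following notion.

\begin{definition}
Let $Y$ be a smooth projective variety. Its \emph{transcendental cohomology} $H^p_{\rm tr}(Y)$ is the smallest rational Hodge substructure of $H^p(Y,\Q)$ whose complexification contains $H^{p,0}(Y)$. Given a projective scheme $M$, we say that $H^p_{\rm tr}(Y)$ \emph{occurs $k$ times in $H^i(M)$} if $\Gr^W_iH^i(M,\Q)$ contains a direct sum of $k$ copies of a Tate twist of it.
\end{definition}

When $Y$ is a point, this implies $b_i(M)\ge k$. We find arbitrarily many such copies in a degree $i$ that does not depend on $\ch_2$ or $\ch_3$. The argument has three steps:
\begin{itemize}
\item[(i)] an open subset of $M$ that is a projective bundle over a base of dimension $b$ creates cohomology in degrees at most $2b$, however large its fibres are;
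\item[(ii)] extensions of very negative line bundles on surfaces $S\subset X$ by sufficiently stable sheaves form such open subsets, over components of Noether--Lefschetz loci;
\item[(iii)] for surfaces of one fixed degree there are very many such components, and they can be made to dominate $Y$.
\end{itemize}
In rank one the families in (ii) are the maximal families of curves studied by Mumford and Kleppe \cite{Mum,Kle}. In higher rank they are elementary transformations, in the spirit of Maruyama \cite{Mar}. Step (iii) rests on a second order version of semiregularity \cite{Blo}; for related results on Hodge loci of combinations of two linear spaces see \cite{Klo}. The use of Mn\"ev's theorem to produce pathologies in moduli spaces follows Vakil \cite{Vak}.

Section \ref{sec:bg} fixes notation and carries out step (i). Section \ref{sec:main} states the main results (Theorems \ref{thm1} and \ref{thm2}) and carries out step (ii). Section \ref{sec:conf} contains step (iii) and the proof of Theorem \ref{thm1}. In Section \ref{sec:p3} we take $X=\p3$, prove Theorem \ref{thm2}, and show that $b_{38}$ is already unbounded for Hilbert schemes of curves. All our examples have large positive $\ch_3$. We do not decide whether the Betti numbers stabilize along the instanton classes $(r,0,-n,0)$.

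\section{Background material}\label{sec:bg}

\subsection{Notation}
Throughout, $X$ is a smooth complex projective threefold and $H$ is a very ample divisor.
\begin{itemize}
\item Cohomology of spaces has rational coefficients, and $v=(v_0,v_1,v_2,v_3)$ denotes the Chern character of a class in $K(X)$.
\item $\deg F=c_1(F)H^2$ and $\mu(F)=\deg F/\rk F$.
\item $\cM(v)$ is the projective moduli scheme of Gieseker semistable sheaves.
\item A sheaf on a surface $S\subset X$ is identified with its pushforward to $X$.
\item A constructible set is Zariski open if and only if it is open in the classical topology, so we simply call it open.
\end{itemize}

\subsection{Stable objects on threefolds}\label{sub:pt}
Suppose that $v_0>0$ is coprime to $v_1H^2$. Then the moduli space $\mathcal T(v)$ of PT-stable objects of class $-v$ is projective \cite[Theorem 1.1]{PT}. The $\mu$-stable sheaves $E$ of homological dimension at most one form an open subset of $\cM(v)$, and $E\mapsto E[1]$ identifies it with an open subset of $\mathcal T(v)$; see \cite[Section 4]{JLMM}.

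Suppose further that $X$ has Picard rank one and carries the Bayer--Macr\`i--Toda stability conditions $\sigma_{\alpha,\beta,s}$, and that $s>1/3$. Then $\cM(v)$ and $\mathcal T(v)$ are the Bridgeland moduli spaces on the two sides of a wall. Moreover, PT stability is the asymptotic stability of \cite{JMM} along vertical lines with $\beta\ll0$ \cite[Main Theorem 1, Theorems 4.11 and 4.15]{JLMM}.

\subsection{Weights}
We use the standard properties of mixed Hodge structures \cite{Del}.

\begin{lemma}\label{weights}
Let $B$ be a smooth irreducible variety of dimension $b$ with a dominant morphism to a smooth projective variety $Y$. Let $V_1,\dots,V_k$ be disjoint open subsets of a projective scheme $M$. Assume that there are morphisms $V_j\to B_j\leftarrow B$, where the first is topologically a locally trivial bundle of projective spaces and the second is a homeomorphism. Then $H^p_{\rm tr}(Y)$ occurs $k$ times in $H^{2b-p}(M)$, for every $p$.
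\end{lemma}

\begin{proof}
A nonzero holomorphic $p$-form on $Y$ pulls back to a nonzero holomorphic form on a smooth compactification of $B$, and hence to a nonzero class on $B$. So the kernel of $H^p_{\rm tr}(Y)\to W_pH^p(B)$ has no $(p,0)$-part. It is zero by semisimplicity and the minimality of $H^p_{\rm tr}(Y)$. Put $i=2b-p$. By Poincar\'e duality and polarizability, $\Gr^W_iH^i_c(B)$ contains a Tate twist of $H^p_{\rm tr}(Y)$.

The Leray--Hirsch theorem, applied to the powers of an ample class of $M$, shows that $H^i_c(B)\cong H^i_c(B_j)\to H^i_c(V_j)$ is injective. Finally let $V=\bigsqcup V_j$ and consider the exact sequence
$$H^{i-1}(M\setminus V)\to H^i_c(V)\to H^i(M).$$
The first term has weights at most $i-1$, because $M\setminus V$ is proper. Thus the second map is injective on $\Gr^W_i$.
\end{proof}

\section{Asymptotics of the cohomology in a fixed degree}\label{sec:main}

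Fix an integer $r\ge1$ and the class $c$ of a divisor on $X$. The first of our two results concerns arbitrary threefolds.

\begin{theorem}\label{thm1}
Let $Y$ be a point or, if $H^1(\cO_X)=0$, any smooth projective variety defined over $\overline\Q$. For every $N\ge1$ there are an integer $b$ and a sequence of Chern characters $v=(r,c,v_2,v_3)$, with $v_2H\to-\infty$, such that $H^p_{\rm tr}(Y)$ occurs at least $|v_2H|^N$ times in $H^{2b-p}(\cM(v))$ for every $p$. In particular
$$b_{2b}(\cM(v))\ge|v_2H|^N .$$
\end{theorem}

On projective space the conclusion holds throughout a region of Chern characters, whose components we regard as rational numbers.

\begin{theorem}\label{thm2}
Let $X=\p3$, let $Y$ be a smooth projective variety defined over $\overline\Q$, and let $N\ge1$. There are an integer $b$ and constants $C,\delta>0$ with the following property. For every Chern character $v=(r,c,v_2,v_3)$ with $v_2<0$ and
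$$C|v_2|^{3/2}\le v_3\le\delta v_2^2,$$
and for every $p$, the Hodge structure $H^p_{\rm tr}(Y)$ occurs at least $|v_2|^N$ times in $H^{2b-p}(\cM(v))$.
\end{theorem}

Before turning to the proofs we record two consequences.

\begin{example}
Take $v=(1,0,-d,g-1+2d)$, so that $\cM(v)$ is the Hilbert scheme $\Hilb_{d,g}(\p3)$ of subschemes of degree $d$ and genus $g$. Let $Y$ be a curve of positive genus over $\overline\Q$. There is one odd degree in which $H^1(Y)$ occurs at least $d^N$ times, for all $(d,g)$ with $C'd^{3/2}\le g\le\delta'd^2$. In particular these Hilbert schemes have no affine paving, and their cohomology is not tautological even in a fixed range of degrees.
\end{example}

\begin{corollary}
If $r$ and $cH^2$ are coprime, then Theorems \ref{thm1} and \ref{thm2} also hold with $\mathcal T(v)$ in place of $\cM(v)$.
\end{corollary}

\begin{proof}
Both theorems will be proved by applying Lemma \ref{weights} to open sets of $\mu$-stable sheaves of homological dimension at most one. By Section \ref{sub:pt}, these sets are also open in the projective scheme $\mathcal T(v)$.
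\end{proof}

\subsection{Sheaves with a large stability gap}
Given $\gamma>0$, call a torsion free sheaf $K$ \emph{$\gamma$-stable} if $\deg F\le\mu(K)\rk F-\gamma$ for every subsheaf $F$ with $0<\rk F<\rk K$. This condition is open in families, by the same argument as for $\mu$-stability \cite[Proposition 2.3.1]{HL}.

\begin{lemma}\label{gap}
For every $\gamma>0$ there is a $\gamma$-stable reflexive sheaf of rank $r$ with any prescribed first Chern class.
\end{lemma}

\begin{proof}
We may assume $r\ge2$. After twisting, we may also assume that the prescribed class is that of an ample line bundle $A$ with $\deg A\ge r\gamma$. The nonzero torsion free quotients of $\cO_X^{r-1}$ of degree at most $\deg A$ form a bounded family \cite[Lemma 1.7.9]{HL}. Choose $h$ so that each of them has a nonzero map to $\cO_X(h)$.

Let $\Gamma$ be a smooth complete intersection of two members of $|kH|$, with $k\gg0$. It is connected and lies on no member of $|jH|$ with $j<k$. Hence it lies on no surface of degree at most $\deg A$. Choose general $y,z\in H^0(\cO_X(1))$, and a nonzero section $\sigma_0$ of $A^{-1}(2k-(h+1)(r-1))|_\Gamma$. Set
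$$\sigma_i=\sigma_0\,y^{(h+1)i}z^{(h+1)(r-1-i)}\in H^0(A^{-1}(2k)|_\Gamma),\qquad 1\le i\le r-1 .$$
Then $\sum\varphi_i\sigma_i\neq0$ for every nonzero $\varphi\in H^0(\cO_X(h))^{r-1}$. Indeed, after dividing by $\sigma_0$ a relation would hold on all of $X$, and the first nonzero $\varphi_i$ would be divisible by $y^{h+1}$.

Since $H^2(A^{-1})=0$, the Serre construction gives an extension
$$0\to\cO_X^{r-1}\to K\to I_\Gamma\otimes A\to0$$
with local class $(\sigma_i)$. The sheaf $K$ has homological dimension at most one and is locally free outside a finite set, so it is reflexive.

Suppose that a saturated subsheaf $F\subset K$ violates $\gamma$-stability. Then $\deg F>0$, so $F\not\subset\cO_X^{r-1}$. Put $F'=F\cap\cO_X^{r-1}$. This subsheaf is saturated, has rank at most $r-2$, and satisfies $-\deg A\le\deg F'\le0$. So some nonzero $\varphi\colon\cO_X^{r-1}\to\cO_X(h)$ kills $F'$, and the pushout of the extension along $\varphi$ splits over $F/F'\subset I_\Gamma\otimes A$.

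The double dual of $F/F'$ is $A(-G)$ with $\deg G\le\deg A$, so $\Gamma\not\subset G$. Thus, in the local ring $(R,\mathfrak m)$ of $X$ at the generic point of $\Gamma$, the subsheaf $F/F'$ is an ideal $J\subset\mathfrak m$ of finite colength. The map $\Ext^1(\mathfrak m,R)\to\Ext^1(J,R)$ is injective because $\Ext^1(\mathfrak m/J,R)=0$. It follows that $\sum\varphi_i\sigma_i=0$, a contradiction.
\end{proof}

\subsection{Open subsets with compact fibres}\label{sub:open}
Fix $m\ge1$ and put $\gamma=mH^3$. Let $\cD$ be the scheme of smooth surfaces $S\subset X$ numerically equivalent to $mH$. Let $\cP\to\cD$ be the relative Picard scheme, whose points are pairs $(S,L)$. By Lemma \ref{gap} we can fix $w=(r,c-mH,w_2,w_3)$ so that the open subset $\cN\subset\cM(w)$ of $\gamma$-stable reflexive sheaves is not empty.

Call $(S,L)\in\cP$ \emph{admissible} if for every $K\in\cN$:
\begin{enumerate}
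\item $\Hom_X(K,L^{-1})=\Ext^1_X(K,L^{-1})=0$;
\item $K(S)|_S\otimes L$ has nonzero sections and no higher cohomology.
\end{enumerate}

\begin{lemma}\label{adm}
There is an integer $n_0\ge0$ such that $(S,L)$ is admissible whenever $L(-n_0)$ is ample.
\end{lemma}

\begin{proof}
By adjunction and Serre duality, $\Ext^j_X(K,L^{-1})$ is dual to $H^{2-j}(K|_S\otimes\omega_S\otimes L)$. The sheaves $K|_S\otimes\omega_S$ and $K(S)|_S(-j)$, for $0\le j\le2$, form a bounded family. So they have presentations by sums of line bundles $\cO_S(-a)$ with $a$ bounded. For large $n_0$, Kodaira vanishing on $S$ shows that their tensor products with $L$ have no higher cohomology. This gives (1). It also shows that $K(S)|_S\otimes L$ is $0$-regular, which gives (2).
\end{proof}

\begin{proposition}\label{open}
Let $\cU\subset\cP$ be an open set of admissible pairs on which $v=w+\ch(L^{-1})$ is constant. The middle terms of the non-split extensions
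\begin{equation}\label{ext}
0\to K\to E\to L^{-1}\to0,\qquad K\in\cN,\quad(S,L)\in\cU,
\end{equation}
are $\mu$-stable of homological dimension at most one, and they form an open subset $V\subset\cM(v)$. The assignment $E\mapsto(K,S,L)$ is a morphism $V\to\cN\times\cU$, and topologically it is a locally trivial bundle of projective spaces.
\end{proposition}

\begin{proof}
We have $\Ext^1_X(L^{-1},K)=\Hom_S(L^{-1},K(S)|_S)$. As $K$ is reflexive, $K|_S$ is torsion free, so a nonzero class is an injective map. Then $E$ is the preimage in $K(S)$ of its image, and in particular $E$ is torsion free. If $F\subset E$ and $0<\rk F<r$, then
$$\deg F\le\deg(F\cap K)+\gamma\le\mu(K)\rk F<\mu(E)\rk F .$$
So \emph{every} non-split extension is $\mu$-stable. Both ends of \eqref{ext} have homological dimension at most one, hence so does $E$.

Suppose that $E$ has a second presentation of the form \eqref{ext}, with kernel $K'$. By (1), $K'\to L^{-1}$ is zero, so $K'\subset K$, and $K'=K$ by symmetry. Thus $E$ determines $(K,S,L)$. Since $K$ and $L$ are simple, $E$ also determines the extension class up to a scalar.

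\'Etale locally near $[E]$ there is a universal family over $\cM(v)$. By (1) and \cite[Proposition 2.2.7]{HL}, its relative Quot scheme is \'etale over $\cM(v)$ at the point $[E\to L^{-1}]$. Being a line bundle on a smooth surface is an open condition on the quotient, and lying in $\cN$ is an open condition on the kernel. Hence $V$ is open and $V\to\cN\times\cU$ is a morphism.

Locally on $\cN\times\cU$ there are universal objects, and by (2) the spaces $H^0(K(S)|_S\otimes L)$ form a nonzero vector bundle. Its projectivization maps bijectively onto the corresponding part of $V$. This map is proper, so it is a homeomorphism.
\end{proof}

\section{Configurations of curves}\label{sec:conf}

By a \emph{configuration} we mean an ordered collection $\Gamma=(C_1,\dots,C_\rho)$ of distinct smooth connected curves in $X$ whose union has only nodes. We also write $\Gamma$ for the union.

\subsection{A rigidity lemma}
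A node of $\Gamma$ can usually be smoothed when a surface containing $\Gamma$ moves. If the two branches are given different multiplicities, then the smoothing is obstructed at second order.

\begin{lemma}\label{rigid}
Let $\pi\colon\mathcal S\to\Delta$ be a smooth projective family of surfaces over a disc with coordinate $t$. Let $\Gamma$ be a configuration on $S=\mathcal S_0$ with all $C_i^2<0$. Assume that:
\begin{itemize}
\item[(a)] $H^0(\omega_S)\to H^0(\omega_S|_\Gamma)$ is surjective;
\item[(b)] for each node there is a section of $\omega_S$ vanishing on $\Gamma$, to order exactly $2$ at this node and to order at least $3$ at the others.
\end{itemize}
Let $a_1,\dots,a_\rho$ be distinct nonzero integers. If $\sum a_i[C_i]$ remains of type $(1,1)$ on every fibre, then each $C_i$ deforms over a neighbourhood of $0$.
\end{lemma}

\begin{proof}
Write $N_i$ for the normal bundle of $C_i$ in $S$. Since $H^0(N_i)=0$, the relative Hilbert scheme near $[C_i]$ is a closed subspace of $\Delta$. It is therefore enough to assume that all the $C_i$ deform modulo $t^k$, where $k\ge1$, and to prove that the obstructions $o_i\in H^1(N_i)$ to deforming them modulo $t^{k+1}$ vanish.

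\emph{A formula for the periods.} Choose a nonempty finite set $P_i\subset C_i$ containing the nodes on $C_i$. Near $x\in P_i$ choose fibre coordinates $(y,z)$ in which the deformation of $C_i$ modulo $t^k$ is $\{z=0\}$. The curve $C_i\setminus P_i$ is Stein, so its deformation extends to all orders. Near $x$ the extension is a graph
$$z=\varphi_x(y,t)=t^k\psi_x(y)+O(t^{k+1}),$$
with coefficients holomorphic on a punctured disc. The sections $\psi_x\partial_z$ form a \v Cech cocycle representing $o_i$. By changing the extension at order $k$ we can obtain any representative, up to terms holomorphic at the points $x$.

Let $\omega$ be a section of $\pi_*\omega_{\mathcal S/\Delta}$, written as $f\,dy\wedge dz$ near $x$. As power series in $t$,
\begin{equation}\label{period}
\frac{-1}{2\pi\sqrt{-1}}\int_{[C_i]}\omega=\sum_{x\in P_i}\Res_{y=0}\Big(\int_0^{\varphi_x}f(y,z,t)\,dz\Big)dy .
\end{equation}
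To see this modulo $t^n$, remove small discs around $P_i$ from $C_i$, and map the remainder smoothly into $\mathcal S_t$ following the formal deformation to order $n$. The pullback of $\omega$ is then $O(t^n)$. Cap off the boundary circles inside the coordinate polydiscs, where $\omega=-d\big((\int_0^zf\,dz)\,dy\big)$, and apply Stokes' theorem.

At a node $x\in C_i\cap C_j$ we use one system of coordinates for both branches, with $C_i=\{z=0\}$ and $C_j=\{y=0\}$ modulo $t^k$. In the term of \eqref{period} for $C_j$, the roles of $y$ and $z$ are then exchanged and the sign is reversed.

\emph{Order $k$.} By hypothesis $\sum a_i\int_{[C_i]}\omega=0$. The coefficient of $t^k$ in \eqref{period} is the Serre duality pairing $\langle o_i,\omega|_{C_i}\rangle$. By (a), the functional $\sum a_i\langle o_i,-\rangle$ vanishes on
$$H^0(\omega_S|_\Gamma)\subset\bigoplus_iH^0(\omega_S|_{C_i}).$$
This subspace is cut out by the agreement of values at the nodes. So the functional equals $\sum_x\lambda_x\big(f|_{C_i}(x)-f|_{C_j}(x)\big)$ for some scalars $\lambda_x$, the sum being over the nodes. By Serre duality we can arrange that $\psi_x$ is holomorphic if $x$ is not a node, and that at a node it has polar part
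$$\frac{\lambda_x}{a_iy}\ \text{ on }C_i,\qquad\frac{\lambda_x}{a_jz}\ \text{ on }C_j .$$
It remains to show that every $\lambda_x$ is zero.

\emph{Order $2k$.} Let $\Gamma_k$ be the deformation of $\Gamma$ over $\C[t]/(t^k)$. The sheaf $\pi_*\omega_{\mathcal S/\Delta}$ is locally free and commutes with base change. By (a) and the base change theorem, $H^0(\omega_{\mathcal S/\Delta}|_{\Gamma_k})$ is free over $\C[t]/(t^k)$, and restriction to it is surjective. Hence any section of $\omega_S$ vanishing on $\Gamma$ extends to a section $\omega$ vanishing on $\Gamma_k$.

For such an $\omega$, write $f=yz\,g_x+t^kh_x$ near a node $x$. Along $C_i$,
$$\int_0^{\varphi_x}f\,dz=t^{2k}\Big(\tfrac12\,y\,g_x(y,0,0)\,\psi_x^2+h_x(y,0,0)\,\psi_x\Big)+O(t^{2k+1}).$$
The residue of the bracket is
$$\frac{g_x(0)\lambda_x^2}{2a_i^2}+\frac{h_x(0)\lambda_x}{a_i}.$$
At a point of $P_i$ that is not a node, the corresponding coefficient of $t^{2k}$ is holomorphic. Now multiply by $a_i$ and add over all curves. The terms in $h_x(0)$ from the two branches cancel, and we get
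$$\sum_xg_x(0)\,\lambda_x^2\Big(\frac1{a_i}-\frac1{a_j}\Big)=0 .$$
By (b) we can make exactly one of the numbers $g_x(0)$ nonzero. Since $a_i\ne a_j$, it follows that every $\lambda_x$ vanishes.
\end{proof}

\subsection{Open subsets of the relative Picard scheme}\label{sub:pic}
Let $\cZ$ be the reduced scheme of configurations with prescribed Hilbert polynomials and prescribed numbers $\#(C_i\cap C_j)$. Let $\cZ_0\subset\cZ$ be a nonempty irreducible open subset. We take the integer $m$ of Section \ref{sub:open} so large that the following three statements hold.
\begin{itemize}
\item Every $\Gamma\in\cZ_0$ lies on some $S\in\cD$. This holds by \cite{AK}, since $\Gamma$ is a nodal curve.
\item For every such pair, $C_i^2<0$ and conditions (a) and (b) of Lemma \ref{rigid} hold. The two conditions follow from Serre vanishing for $\omega_X(S)\otimes I_\Gamma$ and $\omega_X(S)\otimes I_\Gamma I_P$, where $P$ is the set of nodes.
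\item On any $S\in\cD$, any set of at most $2\rho$ smooth connected curves with the prescribed Hilbert polynomials is linearly independent in $H^2(S,\Q)/\Q H$.
\end{itemize}
For the last statement, note that $C^2=2g(C)-2-K_XC-m\,HC$, while $0\le CC'\le(HC)(HC')$ for distinct curves. Projection to $H^\perp$ changes these numbers by $O(1/m)$. So the Gram matrix of the projections is diagonally dominant.

Having chosen $m$, we fix $\cN$ and $n_0$ as in Section \ref{sub:open}. Let $\Sigma$ be a smooth irreducible open subset of the reduced incidence scheme $\{(\Gamma,S)\in\cZ_0\times\cD:\Gamma\subset S\}$ that dominates $\cZ_0$. For an integer $n$ and a vector $a$ of $\rho$ distinct positive integers, define
$$j_{n,a}\colon\Sigma\times\Pic^0(X)\to\cP,\qquad(\Gamma,S,\xi)\mapsto\Big(S,\ \xi\otimes\cO_S\big(nH-\textstyle\sum a_iC_i\big)\Big).$$

\begin{lemma}\label{charts}
The map $j_{n,a}$ is a homeomorphism onto an open subset of $\cP$. The images of $j_{n,a}$ and $j_{n',a'}$ are disjoint if $a$ and $a'$ have different sets of entries.
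\end{lemma}

\begin{proof}
If $j_{n,a}(\Gamma,S,\xi)=j_{n',a'}(\Gamma',S,\xi')$, then linear independence gives $\sum a_iC_i=\sum a_i'C_i'$ as divisors. This proves the second claim. It also proves injectivity, because the $a_i$ are distinct and $\Pic^0(X)\cong\Pic^0(S)$.

Consider the germ of $\cP$ at a point of the image. The locus over which all the $C_i$ deform is a closed analytic subset. By Lemma \ref{rigid} it contains every holomorphic arc through the point, so it is the whole germ as a set. The deformed curves form a configuration with the same intersection numbers, which lies in $\cZ_0$ as $\cZ_0$ is open. The deformed line bundle differs from $\cO(nH-\sum a_iC_i)$ by an element of $\Pic^0(X)$. This gives a continuous local inverse of $j_{n,a}$.
\end{proof}

Choose $l$ so that all the sheaves $I_{C_i}(l)$ are globally generated. Let $v(n,a)$ be the value of $w+\ch(L^{-1})$ on the image of $j_{n,a}$. It has rank $r$ and first Chern class $c$. By Grothendieck--Riemann--Roch it depends only on $L^2$ and on the class of $L$ in $H^4(X)$.

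\begin{proposition}\label{count}
Assume that $\cZ_0$ has a dominant morphism to $Y$. There is an integer $b$ with the following property. Suppose that $a^1,\dots,a^k$ have pairwise different sets of entries, and that each of them satisfies
$$n>l\sum_ia_i+n_0\qquad\text{and}\qquad v(n,a)=v .$$
Then $H^p_{\rm tr}(Y)$ occurs $k$ times in $H^{2b-p}(\cM(v))$, for every $p$.
\end{proposition}

\begin{proof}
Let $\cN_0$ be a smooth irreducible nonempty open subset of $\cN_{\rm red}$. Put $B=\cN_0\times\Sigma\times\Pic^0(X)$ and $b=\dim B$. The divisors $lH-C_i$ are nef on $S$, so $L(-n_0)$ is ample. By Lemmas \ref{adm} and \ref{charts}, the images of the $k$ maps $j_{n,a}$ are disjoint open sets of admissible pairs. Apply Proposition \ref{open} to their union, restrict to $\cN_0$, and use Lemma \ref{weights}.
\end{proof}

\subsection{Configurations dominating a given variety}
We use Mn\"ev's theorem in the following form \cite{Mn}, \cite[Th\'eor\`eme I.14]{Laf}. For every variety $Y$ over $\overline\Q$ there is a finite set of points in $\p2$, four of them in general position, whose realization space $\mathcal R$ has an irreducible component with a dominant rational map to $Y$. Here $\mathcal R$ parametrizes, modulo $\mathrm{PGL}_3$, the tuples of distinct points with exactly the same collinearities. We add to each tuple all the lines joining two of its points.

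\begin{lemma}\label{mnev}
Assume that $H^1(\cO_X)=0$, and let $A$ be a very ample divisor with $H^1(\cO_X(A))=0$. For every variety $Y$ over $\overline\Q$ there is a family $\cZ_0$ as in Section \ref{sub:pic}, with a dominant morphism to $Y$, all of whose curves are base loci of pencils in $|A|$.
\end{lemma}

\begin{proof}
We first treat lines in $\p3$. View them as isotropic vectors for the Pl\"ucker pairing on $\Lambda^2\C^4$, so that two lines meet exactly when they are orthogonal. Take skew lines $\alpha_1,\alpha_2$ and skew lines $\beta_1,\beta_2$ such that $\alpha_i$ meets $\beta_j$ exactly when $(i,j)\ne(1,1)$. For example, take
$$\alpha_1=e_0\wedge e_3,\quad\alpha_2=e_1\wedge e_2,\quad\beta_1=e_2\wedge(e_1+e_3),\quad\beta_2=e_0\wedge e_1 .$$
The pairing induces a duality between the $3$-dimensional spaces
$$W=\langle\alpha_1,\alpha_2\rangle^\perp/\langle\beta_2\rangle,\qquad W'=\langle\beta_1,\beta_2\rangle^\perp/\langle\alpha_2\rangle .$$
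The lines meeting $\alpha_1$ and $\alpha_2$ form a smooth quadric surface through $\beta_2$, which projects birationally to $\mathbb P(W)$. Two such lines meet only if they lie on a common ruling of this quadric. Their images are then collinear with one of two special points. The same holds for $W'$.

Place a member of $\mathcal R$ in general position in $\mathbb P(W)$. Its points lift to lines $p_i$ meeting $\alpha_1,\alpha_2$, and its lines lift to lines $q_j$ meeting $\beta_1,\beta_2$. The lines $p_i$ and $q_j$ meet exactly when the corresponding point and line are incident. Each of the two families $\{p_i,\beta_1,\beta_2\}$ and $\{q_j,\alpha_1,\alpha_2\}$ consists of pairwise skew lines, so their union is nodal. Conversely, any collection of lines with these incidences projects to a member of $\mathcal R$. Thus the space of such collections maps onto $\mathcal R$. Note also that lines in any projective space with these incidences lie in the $\p3$ spanned by $\alpha_1$ and $\alpha_2$.

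Now consider $X$. Choose a base point free $\p3\subset|A|$, and place a collection of lines as above in general position in it. By Kleiman transversality, the base curves of these pencils form a configuration in $X$. Two of them meet in $A^3$ points if the pencils meet, and they are disjoint otherwise. Let $\cZ$ be the scheme of configurations with these invariants.

For a smooth base curve $C$, the Koszul complex and our two hypotheses give $h^0(N_{C/X})=2(h^0(\cO_X(A))-2)$. This is the dimension of the Grassmannian of pencils, so base curves form an open subset of the Hilbert scheme. If two distinct base curves meet in $A^3$ points, then one pencil cuts out a fixed divisor on the other curve, and so the pencils share a member. If they are disjoint, the pencils are skew. Hence the open subset of $\cZ$ consisting of base curves maps onto $\mathcal R$, and a suitable irreducible open subset of it dominates $Y$.
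\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $A$ be a large multiple of $H$. Start from the configurations of Lemma \ref{mnev}, with $\rho_0$ curves, or from the empty configuration if $Y$ is a point. Add the base curves of $N+4$ general pencils in $|A|$. These are disjoint from each other and from the previous curves. We obtain a family $\cZ_0$ dominating $Y$.

Give the first $\rho_0$ curves the coefficients $1,\dots,\rho_0$. Give the others distinct coefficients in $(\rho_0,\epsilon n]$, where $\epsilon=1/(2l(N+4))$. For large $n$ the inequality in Proposition \ref{count} holds, and the number of sets of coefficients is at least a positive constant times $n^{N+4}$.

The new curves have the same class in $X$ and the same self-intersection on $S$. So $v(n,a)$ depends only on $n$, $\sum a_i$ and $\sum a_i^2$, and for given $n$ it takes $O(n^3)$ values. Some value $v$ is therefore attained by at least a positive constant times $n^{N+1}$ sets. Finally, $-v_2H=LH+O(1)$ lies between two positive multiples of $n$. The theorem follows from Proposition \ref{count}. \qed

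\section{The case $X=\p3$}\label{sec:p3}

Let $H$ be a plane. For a line bundle $L$ on a smooth surface of degree $m$, put $d=LH$ and $e=L^2$. Then
\begin{equation}\label{grr}
\ch(L^{-1})=\Big(0,\ m,\ -\frac{m^2}2-d,\ \frac{m^3}6+\frac{md+e}2\Big).
\end{equation}
The Chern characters with $v_0=v_1=0$ are exactly those with $v_2,v_3\in\mathbb Z$. Hence every $v=(r,c,v_2,v_3)$ is the sum of $w$ and the right side of \eqref{grr}, for unique integers $d,e$ with $e\equiv md\pmod 2$. We have $v_2=-d+O(1)$ and $v_3=e/2+O(d)$.

\subsection{Proof of Theorem \ref{thm2}}
Put $\kappa=2N+6$. To the $\rho_0$ lines of Lemma \ref{mnev} add a general pair of meeting lines and $2\kappa+1$ further general lines. Fix $m\ge3$, $w$ and $n_0$ as in Section \ref{sub:pic}; here $l=1$. For $L=\cO_S(nH-\sum a_iC_i)$ and $T=\sum a_i$ we have
\begin{equation}\label{de}
d=mn-T,\qquad e=mn^2-2nT-(m-2)\sum a_i^2+2\sum_{i<j}a_ia_j\,C_iC_j .
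\end{equation}
By Proposition \ref{count} it suffices to prove the following for a suitable $C_0$. If $d$ is large, $e\equiv md\pmod 2$ and $C_0d^{3/2}\le e\le d^2/(4m)$, then there is an $n$ with $n-T>n_0$ for which the number of sets of coefficients solving \eqref{de} is at least a positive constant times $d^{N+1/2}$. Indeed, enlarging $C$ in the theorem forces $d$ to be large.

Let $M=\lceil C_1\sqrt d\,\rceil$, with $C_1$ to be chosen. We use the following coefficients:
\begin{itemize}
\item $2,\dots,\rho_0+1$ on the first $\rho_0$ lines;
\item $1$ and $u$ on the pair of meeting lines, where $\rho_0+2\le u\le\rho_0+m-1$;
\item $2jM+z_j$ and $2jM-z_j$, for $1\le j\le\kappa$, on $2\kappa$ further lines, where $1\le z_j<M$;
\item on the last line, the integer $x$ that makes $T=mn-d$.
\end{itemize}
The coefficients in the third item have sum $D=2\kappa(\kappa+1)M$. The sum of their squares is $Q+2q$, where $Q=8M^2\sum j^2$ and $q=\sum z_j^2$.

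Let $n$ range over the integers with $T\ge d/(2m-2)$ and $n-T>n_0$. For large $d$, all the coefficients are then positive and distinct. The first equation of \eqref{de} holds by construction, and the second determines $q$ in terms of $e$, $n$ and $u$.

\emph{Choice of $n$.} Since $x=T-D+O(1)$, the second equation reads
$$2(m-2)\,q=F(n)-e+O(d),$$
where
$$F(n)=(n-T)\big(mn+(m-2)T\big)+(m-2)(2TD-D^2-Q).$$
We also have $F(n+1)-F(n)=O(d)$. Once $d$ is large, the constants implied in both estimates are independent of $C_1$.

At the largest allowed $n$, the number $n-T$ is bounded and $F(n)=O(d^{3/2})$. At the smallest, $n-T\ge d/(2m)-m$ and $F(n)\ge d^2/(3m)$. So if $C_0$ is large in terms of $C_1$, some allowed $n$ satisfies
$$F(n)-e=\tfrac34(m-2)M^2+O(d).$$
For this $n$ we get $q=\frac38M^2+O(d)$, whatever the value of $u$. Taking $C_1$ large gives $M^2/4\le q\le M^2/2$.

\emph{Choice of $u$.} We have $\sum a_i^2\equiv T\pmod2$. So $q$ is an integer exactly when
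$$e\equiv mn^2-2nT-(m-2)T+2I+2u\pmod{2(m-2)},$$
where $I$ is the contribution of the first $\rho_0$ lines to the last sum in \eqref{de}. Both sides are congruent to $md$ modulo $2$. As $u$ runs through all residues modulo $m-2$, one of its values solves the congruence.

\emph{Choice of the $z_j$.} Take any positive integers $z_6,\dots,z_\kappa\le M/\sqrt{8\kappa}$. Then $q-\sum_{j\ge6}z_j^2$ lies between $M^2/8$ and $M^2/2$. Every integer greater than $33$ is a sum of five positive squares, so we can find $z_1,\dots,z_5$, and these are smaller than $M$. Different vectors $z$ give different sets of coefficients. Their number is at least a positive constant times $M^{\kappa-5}$, hence at least a positive constant times $d^{N+1/2}$. \qed

\begin{remark}
Keep $n-T$ and all the coefficients except $x$ fixed, and let $n\to\infty$. Then $e=O(d)$ in \eqref{de}. So $H^p_{\rm tr}(Y)$ already occurs in a fixed degree along sequences with $v_3=O(|v_2|)$. On the other hand, some upper bound on $v_3$ is needed in Theorem \ref{thm2}. For curves of maximal genus and degree $d\ge2$, the Hilbert scheme is a projective bundle over the dual $\p3$.
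\end{remark}

The degree $2b$ in the theorems is large. For Hilbert schemes, cubic surfaces give an explicit small degree in which the Betti numbers are unbounded.

\begin{example}
Let $d>9$ be divisible by $3$, and put $\nu=d(d-3)/6+1-g$. We claim that
$$b_{38}\big(\Hilb_{d,g}(\p3)\big)\ge\frac{\nu^2}{1400}\qquad\text{whenever}\qquad0<\nu<\frac{(d-9)^2}{24}.$$
Take $m=3$ and $\cN=\{\cO(-3)\}$. By Kodaira vanishing, $(S,L)$ is admissible when $L(-3)$ is ample.

The classes of degree $d$ and genus $g$ on a smooth cubic are $L=\frac d3H+y$, where $y\in H^\perp\cong E_6(-1)$ and $y^2=-2\nu$. The projection of a line $\ell$ to $H^\perp$ has square $-4/3$. Hence $|y\ell|\le\sqrt{8\nu/3}<(d-9)/3$. So $L(-3)$ is positive on all $27$ lines, and it is ample.

The theta series of $E_6$ is an Eisenstein series of weight $3$. With $\chi$ the nontrivial character modulo $3$, the number of vectors $y$ is
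$$81\sum_{k\mid\nu}\chi(\nu/k)k^2-9\sum_{k\mid\nu}\chi(k)k^2\ \ge\ 37.5\,\nu^2 .$$
The corresponding part of $\cP$ is a finite \'etale cover of the $19$-dimensional space of smooth cubics. Its monodromy lies in the Weyl group of $E_6$, which has order $51840$. So it has at least $\nu^2/1400$ connected components, and each contributes a pure class to $H^{38}_c$. The claim follows from Proposition \ref{open} and the proof of Lemma \ref{weights}.
\end{example}

\end{document}
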